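\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Boundary Terms and Junction Conditions in Every Codimension for Galileons and General Second Order Field Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\noindent
Boundary terms and junction conditions for general field theories are known on a single smooth hypersurface. We obtain them on an arbitrary network of intersecting walls, in every codimension, for every Lagrangian $L(x,u,\partial u,\partial^2u)$ with second order field equations. The number of fields and the causal character of the walls are unrestricted. One explicit formula gives the boundary terms when applied to the Lagrangian, and the junction conditions when applied to the field equations. We then prove that these conditions are the limit of smooth thick walls, independently of the profile, provided the gradient of the fields stays bounded and its graph has bounded volume. An example shows that the volume condition cannot be dropped. For the $n$-th galileon, the term on a right-angled corner of codimension $k$ is the $(n-k)$-th galileon times $k$ normal derivatives, and the source on an intersection is an integral over a polytope of gradients. We also find the stress tensor of the string along which domain walls meet in quartic Horndeski gravity.
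\end{titlepage}

\section{Introduction and results}

The brane-bending mode $\pi$ of the DGP model has the cubic interaction $-\frac12\lambda(\partial\pi)^2\square\pi$ \cite{LPR}. This term, like the other galileons ${\cal L}_n$ \cite{NRT}, contains second derivatives but gives second order field equations ${\cal E}_n$. Dyer and Hinterbichler \cite{DH} showed that such actions need a boundary term of Gibbons-Hawking-York type. On a flat sheet $z={\rm const}$ with source $T$, they found the boundary term and junction condition
\be\label{DH}
-\partial_z\pi\,{\cal L}_{n-1},\qquad \frac{n+1}{n-1}\,\Delta[\partial_z\pi]\,{\cal E}_{n-1}=-T,
\ee
where the lower galileon is built from derivatives along the sheet.

The case of one smooth hypersurface is now well understood. Padilla and Sivanesan treated Horndeski gravity \cite{PS}. Racsk\'o treated general variational theories, and showed that the variational and distributional junction conditions agree \cite{Racsko}. For recent work on gravitational theories see \cite{Senovilla,DKS,Bueno}. In particular, \cite{Bueno} resolves the ambiguous products of distributions for a single spherical shell in Lovelock and quasi-topological gravity.

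Walls can also branch and cross. Equations that are nonlinear in second derivatives then develop sources on the intersections, which the analysis of a single wall does not see. The closest earlier work is that of Gravanis and Willison \cite{GW1,GW2}, who constructed intersection terms of every codimension for Lovelock gravity, using its relation to the Euler density. Willison also asked whether the Lovelock junction conditions are the unique limit of smooth sources \cite{Willison}. We will show that the construction needs nothing beyond second order field equations, and we will prove a uniqueness theorem in the same generality.

Let $u^a(x)$, $a=1,\ldots,m$, be fields on $\mathbb R^d$ with values in an open set $U$. We write $p^a_\mu$ for $\partial_\mu u^a$ and $H^a_{\mu\nu}$ for $\partial_\mu\partial_\nu u^a$. The Lagrangian density $L(x,u,p,H)$ is smooth for $u\in U$ and all $p,H$. We assume that its Euler-Lagrange expressions $E_a$ contain at most second derivatives. This covers galileons, multi-galileons, and Lovelock and Horndeski gravity, with the metric components among the $u^a$.

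A \emph{network} is a compact region ${\cal V}$ divided into finitely many closed cells. Near each point there must be smooth coordinates in which the cells are convex polyhedra meeting face to face. Faces of every dimension count as cells, and those of codimension one are \emph{walls}. A cell not contained in $\partial{\cal V}$ is \emph{interior}. A field is \emph{piecewise smooth} if it is continuous on ${\cal V}$ and smooth on each closed cell.

A \emph{flag} is a sequence of cells $F_0\supset F_1\supset\cdots\supset F_k$, with $F_l$ of codimension $l$. Let $n_l$ be the outward unit normal of $F_l$ within $F_{l-1}$, and let $\partial_{n_l}u$ be computed within $F_{l-1}$. Normals and volume elements refer to the Euclidean metric of the coordinates, so null cells need no special treatment. For $w\in\mathbb R^m$ and a covector $\xi$, put
\be
{\cal D}(w,\xi)=w^a\xi_\mu\xi_\nu\frac{\partial}{\partial H^a_{\mu\nu}},\qquad {\cal D}_l={\cal D}(\partial_{n_l}u,n_l).
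\ee
For $A=L$ or $A=E_a$, and a cell $F$ of codimension $k$, define
\be\label{master}
B_F[A]=(-1)^k\sum_{F_0\supset\cdots\supset F_k=F}\ \int_{0\le s_1\le\cdots\le s_k\le1}d^ks\ {\cal D}_1\cdots{\cal D}_k\,A .
\ee
The integrand is evaluated at
\be\label{ps}
p(s)=\partial_\parallel u+\sum_{l=1}^k s_l\,(\partial_{n_l}u)\,n_l,
\ee
where $\partial_\parallel u$ is the gradient along $F$. The argument $H$ is any symmetric tensor with $H_{\mu\nu}e^\nu=e^\nu\partial_\nu p_\mu(s)$ for $e$ tangent to $F$; its purely normal components drop out. For $k=0$, $B_F[A]=A$.

\medskip\noindent{\bf Result 1.} {\it The action
\be\label{action}
S=\sum_F\int_F B_F[L]
\ee
has a well-posed Dirichlet variational principle. For piecewise smooth $u$ and $\delta u$, with $\delta u=0$ on $\partial{\cal V}$,
\be\label{variation}
\delta S=\sum_{F\ {\rm interior}}\int_F B_F[E_a]\,\delta u^a .
\ee
With sources $\delta S_M=\sum_F\int_FT^F_a\delta u^a$, the condition on every interior cell is therefore
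\be\label{junction}
B_F[E_a]=-T^F_a .
\ee
Conversely, if the field equations have order higher than two, there is a hyperplane on which no local boundary term makes the variational principle well-posed with only $u$ fixed.}

\medskip
Now let $u$ be piecewise smooth on an open set $O$ in the interior of ${\cal V}$. We call a family of smooth fields $u_\epsilon$ a \emph{thickening} of $u$ if, on each compact subset of $O$,
\be\label{thick}
u_\epsilon\to u\ \text{uniformly},\qquad |\partial u_\epsilon|\le C,\qquad \int d^dx\,|M(\partial^2u_\epsilon)|\le C .
\ee
Here $M$ runs over all minors of the $d\times md$ matrix $\partial_\mu(\partial_\nu u^a_\epsilon)$, and $C$ is independent of $\epsilon$. The last condition says that the graph of $\partial u_\epsilon$ has bounded volume. It allows different profiles and widths for different fields and walls.

\medskip\noindent{\bf Result 2.} {\it For every thickening, and every continuous $\chi^a$ of compact support in $O$,}
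\be\label{limit}
\lim_{\epsilon\to0}\int d^dx\ \chi^aE_a(u_\epsilon)=\sum_F\int_F\chi^aB_F[E_a].
\ee

\medskip
Thus the sources of smooth solutions converge to those in (\ref{junction}), on the intersections as well as on the walls.

We derive these results in sections \ref{sec:action} and \ref{sec:thick}. In section \ref{sec:gal} we extend (\ref{DH}) to curved cells of every codimension. For example, when DGP sheets meet, the source on their intersection obeys
\be\label{area}
2\lambda\,{\rm Area}(P_F)=-T^F,
\ee
where $P_F$ is the polygon whose vertices are the normal gradients of $\pi$ in the surrounding sectors. In section \ref{sec:horn} we find the corresponding stress tensor in Horndeski gravity.

\section{Derivation of the boundary terms from well-posedness}\label{sec:action}

We will write the action as the integral of a differential form over the graph of $(u,\partial u)$. This graph has gaps above the walls and their intersections, and we fill them with simplices. The simplices are adapted from \cite{GW2}. For one field, the filled graph above the interior is Fu's differential cycle \cite{Fu}, and the forms are those of Poincar\'e-Cartan theory \cite{BGG}.

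\subsection*{The Lagrangian as a differential form}

Let ${\cal J}$ be the space with coordinates $(x,u,p)$. Given a $d$-form $\alpha$ on ${\cal J}$, substitute $du^a=p^a_\mu dx^\mu$ and $dp^a_\mu=H^a_{\mu\nu}dx^\nu$, and call the coefficient of $d^dx$ $[\alpha]$. Let $\iota_a$ and $\iota^\mu_a$ denote contraction with $\partial/\partial u^a$ and $\partial/\partial p^a_\mu$. We first show that there are a $d$-form $\omega$ and $(d-1)$-forms $\beta_a$ such that
\be\label{forms}
[\omega]=L,\qquad [\iota^\mu_ad\omega]=[dx^\mu\wedge\beta_a],\qquad [\Omega_a]=E_a,
\ee
where $\Omega_a\equiv\iota_ad\omega-d\beta_a$. The algebra is that of null Lagrangians and null divergences \cite{AD,BCO,Olver}.

Fix $(x_0,u_0,p_0)$ and evaluate $E_a$ at $x_0$ on the field
\be
u=u_0+p_0\cdot(x-x_0)+\epsilon^2f\big((x-x_0)/\epsilon\big),\qquad f(0)=\partial f(0)=0 .
\ee
The result is independent of $\epsilon$, because $E_a$ is second order. The Euler-Lagrange formula also expresses it as a polynomial in $1/\epsilon$. The coefficient of $\epsilon^{-2}$ is the Euler-Lagrange expression of $L(x_0,u_0,p_0,\partial^2f)$, which must therefore vanish for all $f$.

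Ball, Currie and Olver proved that a function of $\partial^2f$ with identically vanishing Euler-Lagrange expression is a constant plus a linear combination of minors of $\partial_\mu(\partial_\nu f^a)$ \cite{BCO}. Each minor is $[\alpha]$ for a wedge product $\alpha$ of $dp$'s and $dx$'s. This gives $\omega$.

Set $P^\mu_a=[\iota^\mu_ad\omega]$. Varying the integral of $\omega$ over the graph of a smooth field gives
\be\label{EP}
E_a=[\iota_ad\omega]-\partial_\mu P^\mu_a,
\ee
with $\partial_\mu$ the total derivative. The third derivatives must cancel, so
\be\label{third}
\frac{\partial P^\mu_a}{\partial H^b_{\nu\rho}}\ \partial_\mu\partial_\nu\partial_\rho u^b=0 .
\ee

Fix $x,u,p$ and $a$. Then $P^\mu$ is a polynomial in $H$, and (\ref{third}) holds for each homogeneous part. Regard the part of degree $r$ as a symmetric $r$-linear form, and define
\be
Q=\xi_{0\mu}\,P^\mu(w_1\xi_1\xi_1,\ldots,w_r\xi_r\xi_r).
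\ee
Take the third derivative in (\ref{third}) to be $w_l\xi_l\xi_l\xi_l$ and polarize in $H$. This shows that $Q=0$ whenever $\xi_0$ lies in the span of $\xi_1,\ldots,\xi_r$. If $r\ge d$, then $Q$ vanishes identically. If $r<d$, then by continuity $Q$ vanishes whenever $\xi_0,\ldots,\xi_r$ are linearly dependent.

A polynomial that vanishes on all matrices of less than maximal rank lies in the ideal generated by the maximal minors \cite{BV}. So $Q$ is a combination of the components of $\xi_0\wedge\cdots\wedge\xi_r$. Counting degrees, we may take the coefficients independent of $\xi_0$ and linear in each $w_l$ and $\xi_l$, $l\ge1$. The tensors $w\xi\xi$ span the space of $H$'s, so the degree $r$ part has the form
\be
P^\mu=c^{\mu\nu_1\cdots\nu_r;\rho_1\cdots\rho_r}_{b_1\cdots b_r}\,H^{b_1}_{\nu_1\rho_1}\cdots H^{b_r}_{\nu_r\rho_r},
\ee
with $c$ antisymmetric in $\mu\nu_1\cdots\nu_r$. This equals $[dx^\mu\wedge\beta]$ for
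\be
\beta=\frac1{(r+1)!}\,c^{\mu\nu_1\cdots\nu_r;\rho_1\cdots\rho_r}_{b_1\cdots b_r}\ dp^{b_1}_{\rho_1}\wedge\cdots\wedge dp^{b_r}_{\rho_r}\wedge\varepsilon_{\mu\nu_1\cdots\nu_r},
\ee
where $\varepsilon_{\mu\nu_1\cdots\nu_r}$ is $d^dx$ with its first slots filled by $\partial_\mu,\partial_{\nu_1},\ldots,\partial_{\nu_r}$. Summing over $r$ gives $\beta_a$. Then $[d\beta_a]=\partial_\mu P^\mu_a$, and (\ref{EP}) gives the last equation of (\ref{forms}).

Both constructions invert a fixed linear map between finite dimensional spaces. We choose a linear right inverse on the image of each. Then $\omega$ and $\beta_a$ are smooth, and they vanish above any open set of $x$'s on which $L$ vanishes.

\subsection*{Filling in the graph}

On each cell $F$ choose a smooth \emph{reference gradient} $p_F(x)$, subject only to
\be\label{ref}
p^a_{F\mu}dx^\mu=du^a\quad\text{along }F .
\ee
On a $d$-dimensional cell this forces $p_F=\partial u$. The standard choice on every cell is $p_F=\partial_\parallel u$.

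Let $\Delta_k=[0,\ldots,k]$ be the simplex $t_l\ge0$, $\sum t_l=1$. For a flag $f=(F_0\supset\cdots\supset F_k)$ define
\be
\sigma_f:\Delta_k\times F_k\to{\cal J},\qquad \sigma_f(t,x)=\Big(x,\ u(x),\ \sum_{l=0}^kt_l\,p_{F_l}(x)\Big).
\ee
Orient $\Delta_k$ by $dt_1\cdots dt_k$, orient $F_0$ by $d^dx$, and orient each $F_l$ as part of the boundary of $F_{l-1}$. The filled graph is the chain $\Gamma=\sum_f\sigma_f$, summed over flags of all lengths.

The boundary of each piece is
\be
\partial(\Delta_k\times F_k)=\sum_{l=0}^k(-1)^l[0,\ldots,\hat l,\ldots,k]\times F_k+(-1)^k\Delta_k\times\partial F_k,
\ee
where the sum is absent for $k=0$. Most of these faces cancel.
\begin{itemize}
\item The faces with $l=k$ cancel the last term for the flag $F_0\supset\cdots\supset F_{k-1}$.
\item For $0<l<k$, exactly two cells lie between $F_{l-1}$ and $F_{l+1}$. They induce opposite orientations on $F_{l+1}$, so these faces cancel in pairs.
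\item The faces with $l=0$ cancel between the two sides of $F_1$ if that wall is interior.
\end{itemize}
Hence $\partial\Gamma$ consists of the faces $t_0=0$ of flags with $F_1\subset\partial{\cal V}$. It involves only $u$ and the reference gradients on boundary cells.

Next we evaluate a $d$-form $\alpha$ on $\sigma_f$. For each $t$, the covector $p=\sum t_lp_{F_l}$ satisfies (\ref{ref}) on $F_k$. Its $t$-derivatives are therefore conormal to $F_k$. Also, since $du^a$ is closed, there is a symmetric $H$ with $H_{\mu\nu}e^\nu=e^\nu\partial_\nu p_\mu$ for all tangent $e$. The image of a tangent vector $e$ under $\sigma_f$ is then
\be
X(e)=e^\mu\left(\frac\partial{\partial x^\mu}+p^a_\mu\frac\partial{\partial u^a}+H^a_{\mu\nu}\frac\partial{\partial p^a_\nu}\right).
\ee
Use the same formula to define $X(e)$ for all $e$. For any basis, the definition of $[\alpha]$ reads $\alpha(X(e_1),\ldots,X(e_d))=\det(e)\,[\alpha]$.

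Take a basis $\xi_1,\ldots,\xi_k$ of conormals, dual vectors $e_1,\ldots,e_k$, and a tangent basis $e_{k+1},\ldots,e_d$. Adding $w_l\xi_l\xi_l$ to $H$ shifts $X(e_l)$ by $w_l\xi_l$ in the $p$ directions and leaves the other $X$'s unchanged. Differentiating once for each $l$ gives
\begin{multline}\label{eval}
\alpha\big(w_1\xi_1,\ldots,w_k\xi_k,X(e_{k+1}),\ldots,X(e_d)\big)\\
=\det(e)\,{\cal D}(w_1,\xi_1)\cdots{\cal D}(w_k,\xi_k)[\alpha].
\end{multline}
The left side does not involve the purely normal components of $H$. If $[\alpha]=0$, it vanishes for independent conormals $\xi_l$, and so by continuity for all conormals. The $t$-derivatives of $p$ are sums of vectors $w\xi$, so
\be\label{null}
[\alpha]=0\quad\Longrightarrow\quad\sigma_f^*\alpha=0 .
\ee

With the standard reference gradients, $p_{F_{l-1}}-p_{F_l}=(\partial_{n_l}u)\,n_l$. In the variables $s_l=t_0+\cdots+t_{l-1}$, which have Jacobian $(-1)^k$, the interpolating gradient is (\ref{ps}). The normals $n_1,\ldots,n_k$, followed by an oriented orthonormal basis of $F_k$, form a positive orthonormal basis. So (\ref{eval}) gives
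\be\label{chain}
\int_\Gamma\alpha=\sum_F\int_FB_F\big[[\alpha]\big].
\ee
In particular, the action (\ref{action}) is $\int_\Gamma\omega$.

\subsection*{Varying the action}

Vary $u$ and the reference gradients, preserving (\ref{ref}). Let $Y=(0,\delta u,\delta p)$ be the resulting vector field along $\sigma_f$. Cartan's formula gives
\be
\delta(\sigma_f^*\omega)=\delta u^a\,\sigma_f^*\iota_ad\omega+\delta p^a_\mu\,\sigma_f^*\iota^\mu_ad\omega+d(\sigma_f^*\iota_Y\omega).
\ee
By (\ref{forms}) and (\ref{null}), we may replace $\iota^\mu_ad\omega$ by $dx^\mu\wedge\beta_a$. By (\ref{ref}), $\delta p^a_\mu dx^\mu=d\,\delta u^a$ on $\Delta_k\times F_k$. The middle term is thus $d\,\delta u^a\wedge\sigma_f^*\beta_a$. Integrating by parts and summing over flags,
\be\label{general}
\delta\int_\Gamma\omega=\int_\Gamma\delta u^a\,\Omega_a+\int_{\partial\Gamma}\left(\iota_Y\omega+\delta u^a\beta_a\right).
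\ee
We have used the fact that $Y$ agrees on each pair of cancelling faces.

With the standard reference gradients and $\delta u=0$ on $\partial{\cal V}$, we have $Y=0$ on $\partial\Gamma$. Evaluating the first integral as in (\ref{chain}) proves (\ref{variation}). The volume measures of distinct cells are mutually singular, so stationarity is equivalent to (\ref{junction}).

Each flag starts from a single $d$-dimensional cell, so $S$ is the sum of the actions of these cells, each with its own face and corner terms. The corner terms of an isolated cell are fixed by its Dirichlet data. They matter when cells are glued together and the field on the intersection is varied.

The junction conditions do not depend on the reference gradients. To see this, take smooth $\chi^a(x)$ supported in the interior of ${\cal V}$, and consider the new Lagrangian
\be\label{Lprime}
L'=\chi^aE_a .
\ee
Up to a divergence, $L'$ is the derivative of $L$ under the shift $u\to u+\tau\chi$. Its Euler-Lagrange expressions $E'_a$ are the derivatives of $E_a$ under this shift, so they are again second order. Now apply (\ref{general}) to $L'$, with $\delta u=0$ and only the reference gradients varied. The right side vanishes, so $\int_\Gamma\chi^a\Omega_a$ is unchanged.

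It follows that cells across which $u$ is smooth carry no source, since there we may take $p_F=\partial u$. It also follows that, for cells with spacelike normals, we may use the physical metric to define normals and volume elements. The factor $\det(e)$ in (\ref{eval}) then replaces $A$ by $A/\sqrt{-g}$ in (\ref{master}).

\subsection*{Necessity of second order equations}

Suppose $E_a$ has order $r\ge3$. Then for some field, point and linear coordinate $z$, the matrix $N_{ab}=\partial E_a/\partial(\partial_z^ru^b)$ is nonzero. Put the boundary $z=0$ through that point. Suppose a boundary term made the first variation equal to $\int_{z<0}E_a\delta u^a$ for all fields, whenever $\delta u=0$ at $z=0$. Second variations commute, so we would have
\be
\int_{z<0}\left(\varphi^a\,\delta_\psi E_a-\psi^a\,\delta_\varphi E_a\right)=0
\ee
for all compactly supported $\varphi,\psi$ vanishing at $z=0$.

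The linearization of $E_a$ is formally self-adjoint. The left side is therefore a surface integral with at most $r-1$ derivatives in total on $\varphi$ and $\psi$. For $\varphi=zf$ and $\psi=z^{r-2}g$, its only surviving term is
\be
-(r-2)!\int_{z=0}f^aN_{ab}\,g^b,
\ee
which is nonzero for suitable $f,g$. This contradiction completes Result 1.

\section{Derivation of the junction conditions from thick walls}\label{sec:thick}

For one field, the existence of a unique limit under (\ref{thick}) follows from Fu's theory of Monge-Amp\`ere functions \cite{Fu}, because the graphs of $\partial u_\epsilon$ themselves have a unique limit. For several fields the graphs have no unique limit. Across a wall, $\partial_zu^a_\epsilon$ may follow any path in $\mathbb R^m$ between its two end values. An expression such as $\partial_zu^1\partial_z^2u^2$ integrates to $\int p^1dp^2$, which depends on that path. The proof of Result 2 must therefore use the fact that $E_a$ comes from an action.

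\subsection*{Convergence}

Write $J_a[u]$ for the measure $\sum_FB_F[E_a]\,\delta_F$, where $\delta_F$ is the volume measure of $F$. By (\ref{forms}), $E_a$ is a combination of $1$ and the minors of $H$, with coefficients smooth in $(x,u,p)$. So (\ref{thick}) bounds $\int|E_a(u_\epsilon)|$ on compact sets.

Let $\Sigma_k$ be the union of the closed cells of codimension $k$. We prove the following statement by induction on $k$.

\begin{quote}
$(I_k)$\quad Equation (\ref{limit}) holds for every Lagrangian with second order equations, every $O$ and $u$, every thickening, and every $\chi$ supported in $O\setminus\Sigma_k$.
\end{quote}

\noindent Since $\Sigma_0={\cal V}$, the statement $(I_0)$ is empty. Since $\Sigma_{d+1}=\emptyset$, the statement $(I_{d+1})$ is Result 2.

Assume $(I_k)$. By the bound on $\int|E_a|$ and a partition of unity, it suffices to treat smooth $\chi$ supported in a small ball $O'$ about a point of $\Sigma_k\setminus\Sigma_{k+1}$. Within $O'$, the set $\Sigma_k$ is a smooth piece of a single cell $F$. Choose a smooth field $v$ on $O'$ with
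\be\label{vu}
v=u\quad\text{on }F,
\ee
and interpolate,
\be
u^\tau=v+\tau(u-v),\qquad u^\tau_\epsilon=v+\tau(u_\epsilon-v),\qquad0\le\tau\le1 .
\ee
For small $O'$ and $\epsilon$, these fields take values in a compact convex subset of $U$. The minors of $\partial^2u^\tau_\epsilon$ are combinations of $1$ and the minors of $\partial^2u_\epsilon$, with bounded coefficients. Thus $u^\tau_\epsilon$ is a thickening of $u^\tau$, with constants uniform in $\tau$.

The two integrals in (\ref{limit}) are the actions of $u_\epsilon$ and of $u$ for the Lagrangian $L'$ of (\ref{Lprime}). Let $J'_a$ be the measure belonging to its field equations $E'_a$. The forms for $L'$ vanish outside the support of $\chi$, so (\ref{general}) has no boundary term. Integrating it in $\tau$ gives
\begin{align}
\int\chi^aE_a(u_\epsilon)-\int\chi^aE_a(v)&=\int_0^1d\tau\int(u_\epsilon-v)^a\,E'_a(u^\tau_\epsilon),\\
\int\chi^aJ_a[u]-\int\chi^aE_a(v)&=\int_0^1d\tau\int(u-v)^a\,J'_a[u^\tau].
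\end{align}
In the second line we used $J_a[v]=E_a(v)$, which holds because $v$ is smooth. Subtract, and put $\nu^\tau_{\epsilon,a}=E'_a(u^\tau_\epsilon)-J'_a[u^\tau]$:
\begin{multline}\label{diff}
\int\chi^a\big(E_a(u_\epsilon)-J_a[u]\big)\\
=\int_0^1d\tau\int(u_\epsilon-u)^aE'_a(u^\tau_\epsilon)+\int_0^1d\tau\int(u-v)^a\,\nu^\tau_{\epsilon,a}.
\end{multline}
The measures $E'_a(u^\tau_\epsilon)$ and $\nu^\tau_{\epsilon,a}$ live on the support of $\chi$. Their total variations are bounded by a constant $C'$ independent of $\epsilon$ and $\tau$. The first term of (\ref{diff}) therefore tends to zero by uniform convergence.

For the second term, fix $\eta>0$. By (\ref{vu}), on the support of $\chi$ we can write $u-v=w_1+w_2$, where $|w_1|\le\eta$ and $w_2$ is continuous with compact support in $O'\setminus\Sigma_k$. The contribution of $w_1$ is at most $C'\eta$. The contribution of $w_2$ tends to zero for each $\tau$, by $(I_k)$ applied to $L'$. By dominated convergence, so does its integral over $\tau$. Since $\eta$ is arbitrary, (\ref{diff}) tends to zero. This proves $(I_{k+1})$, and with it Result 2.

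\subsection*{Examples of thickenings}

Work locally, in coordinates where the cells are polyhedra. The conditions (\ref{thick}) are preserved by smooth changes of coordinates, which act linearly on the Hessian up to bounded terms. Convolve each $u^a$ with its own smooth kernel $\rho^a_\epsilon\ge0$, of unit integral and with support shrinking to the origin. The shapes and relative sizes of the kernels are arbitrary.

Since $u$ is continuous, its gradient jumps across a wall $W$ only in the normal direction $n_W$. Hence
\be\label{moll}
\partial_\mu\partial_\nu u^a_\epsilon={\rm bounded}+\sum_Wc^a_W(x)\,n_{W\mu}n_{W\nu},\qquad|c^a_W(x)|\le C\,b_W(n_W\cdot x).
\ee
Here $b_W$ is the integral of $\sum_a\rho^a_\epsilon$ over hyperplanes parallel to $W$, so $\int b_W=m$.

Expand a minor of (\ref{moll}) by columns, labelled by $(a,\nu)$. A term vanishes unless the normals occurring in it are linearly independent. Each surviving term is bounded by a constant times $\prod_lb_{W_l}(n_{W_l}\cdot x)$, whose integral over a compact set is bounded by Fubini's theorem. So every such convolution is a thickening.

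\subsection*{A corrugated wall}

The bound on the minors cannot be replaced by bounds on $\int|\partial^2u_\epsilon|$ and $\int|E_a(u_\epsilon)|$. On static fields in three space dimensions, the third galileon has ${\cal E}_3=-12\det\partial^2\pi$. We adapt the oscillating functions familiar from the theory of weak Hessian determinants, and take
\be
\pi_\epsilon=\epsilon\,f(x)\,g(y/\epsilon)\,h(z/\epsilon).
\ee
Here $g\ge0$ is nonconstant with period one, and $h\ge0$ is a nonzero bump function. Then $\pi_\epsilon\to0$ uniformly, with bounded gradient. The Hessian is $O(1/\epsilon)$ in a layer of width $O(\epsilon)$, just as for an ordinary wall. Its determinant is also $O(1/\epsilon)$:
\begin{multline}
\epsilon\det\partial^2\pi_\epsilon=f^2f''\left(g^2g''\,h^2h''-gg'^2\,hh'^2\right)\\
-ff'^2\left(g^2g''\,hh'^2+gg'^2\,h^2h''-2gg'^2\,hh'^2\right).
\end{multline}
Using $\int g^2g''=-2\int gg'^2$, and likewise for $h$, we find
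\be
\det\partial^2\pi_\epsilon\ \longrightarrow\ \kappa\,(f^3)''\,\delta(z),\qquad\kappa=\int_0^1gg'^2\int_{-\infty}^\infty hh'^2>0 .
\ee
For generic $f$, a finite sheet source survives although the limiting field is zero. The only condition in (\ref{thick}) that fails is the one on the $2\times2$ minor in $y,z$, whose absolute integral grows like $1/\epsilon$.

\section{An application to the galileon}\label{sec:gal}

Let $\tr_nH$ be the sum of the principal $n\times n$ minors of $H^\mu{}_\nu$, with $\tr_0=1$. In the normalization of \cite{DH},
\be
{\cal L}_n(p,H)=\frac d{d\tau}\tr_n(H+\tau\,pp)\Big|_{\tau=0},\qquad{\cal E}_n=-n(n+1)\tr_nH .
\ee
We take cells with spacelike normals and use the Minkowski metric. Indices $i,j$ run along $F$, $\bar\nabla_i$ is its covariant derivative, and $K_{Aij}=e_i\cdot\partial_jn_A$ are its extrinsic curvatures in an orthonormal normal frame $n_A$.

Let $q$ be the normal part of $p(s)$. The tangential block of $H$ in (\ref{master}) is then
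\be
C_{ij}(q)=\bar\nabla_i\bar\nabla_j\pi+q^AK_{Aij}.
\ee
Differentiating a principal minor with respect to a diagonal entry deletes that row and column, so
\be\label{delete}
{\cal D}_1\cdots{\cal D}_k\tr_nH=\partial_{n_1}\pi\cdots\partial_{n_k}\pi\ \tr_{n-k}C(q).
\ee
As $s$ varies, $q$ sweeps out a simplex in the normal space, with Jacobian $\prod_l\partial_{n_l}\pi$. Let $P_F$ be the sum of these simplices over the flags ending at $F$, each counted with the sign of $(-1)^k\prod_l\partial_{n_l}\pi$.

\subsection*{Boundary terms}

Applying (\ref{delete}) to $H+\tau pp$ gives
\be
B_F[{\cal L}_n]=\int_{P_F}d^kq\ {\cal L}_{n-k}\big(\bar\nabla\pi,\,C(q)\big),
\ee
which vanishes for $k\ge n$. At the corner of the region $z_1,\ldots,z_k\le0$ there are $k!$ flags, and each $s$-integral gives $1/k!$. Thus
\be
B_F[{\cal L}_n]=(-1)^k\,\partial_{z_1}\pi\cdots\partial_{z_k}\pi\ {\cal L}_{n-k}\big|_F .
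\ee
For $k=1$ this is the boundary term in (\ref{DH}). As a further check, apply (\ref{master}) directly to $L=-\frac12(\partial\pi)^2\square\pi$ on a flat face:
\be
\frac12\,\partial_z\pi\int_0^1ds\left[(\partial_i\pi)^2+s^2(\partial_z\pi)^2\right]=\frac12(\partial_i\pi)^2\partial_z\pi+\frac16(\partial_z\pi)^3 .
\ee
This is the term that \cite{DH} obtained from the DGP bulk.

\subsection*{Junction conditions}

On an interior cell of codimension $k\le n$, equations (\ref{junction}) and (\ref{delete}) give
\be\label{galjunction}
n(n+1)\int_{P_F}d^kq\ \tr_{n-k}\big(\bar\nabla\bar\nabla\pi+q^AK_A\big)=T^F .
\ee
Cells with $k>n$ carry no source. For flat $F$ and $k<n$, this becomes
\be
\frac{n(n+1)}{(n-k)(n-k+1)}\ {\rm Vol}(P_F)\ {\cal E}_{n-k}\big|_F=-T^F,
\ee
where the volume is signed. For a wall, ${\rm Vol}(P_F)=\Delta[\partial_z\pi]$, and we recover the junction condition in (\ref{DH}).

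For $k=2$, number the sectors around $F$ counterclockwise, and let $q_r$ be the normal gradient in sector $r$. Each flag gives a triangle with vertices at $0$, at some $q_r$, and at the normal part of the reference gradient of an adjacent wall. The last point lies on the line through the two $q$'s on either side of that wall. The edges through $0$ cancel in pairs. So $P_F$ is the polygon with successive vertices $q_r$, counted with its winding number, and
\be
{\rm Area}(P_F)=\frac12\sum_rq_r\times q_{r+1}.
\ee

The DGP cubic term contributes $2\lambda\tr_2H$ to the field equation, and the kinetic term contributes nothing for $k=2$. This proves (\ref{area}). If two smooth sheets cross at an angle $\vartheta$, with jumps $\Delta_1$ and $\Delta_2$ in their normal derivatives, the polygon is a parallelogram, and
\be
2\lambda\,\Delta_1\Delta_2\sin\vartheta=-T^F .
\ee
Two sheets with nonzero jumps therefore cannot cross undeflected unless their intersection carries a source.

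\section{Junction conditions for strings in Horndeski gravity}\label{sec:horn}

Results 1 and 2 apply to the full Horndeski theory with smooth coefficient functions, taking $u=(g_{\mu\nu},\phi)$. We work out the metric condition in codimension two for
\be
L=\sqrt{-g}\left\{G_2-G_3\square\phi+G_4R+G_{4X}\left[(\square\phi)^2-(\nabla_\mu\nabla_\nu\phi)^2\right]\right\},
\ee
where the $G$'s depend on $\phi$ and $X=-\frac12(\nabla\phi)^2$. Let $E^{\mu\nu}$ be the Euler-Lagrange expression for $g_{\mu\nu}$.

First, the source is tangent to $F$. Diffeomorphism invariance makes $\nabla_\mu E^{\mu\nu}$ proportional to the scalar field equation, so its third derivative terms cancel. This says that $\xi_\mu{\cal D}(w,\xi)E^{\mu\nu}=0$. The ${\cal D}_l$ commute, so each $n_l$ annihilates ${\cal D}_1\cdots{\cal D}_kE^{\mu\nu}$.

For $k=2$ we need the part of $E^{ij}$ quadratic in second derivatives. The curvature enters $E^{\mu\nu}$ linearly, with coefficients containing no second derivatives, and the other terms are at most quadratic in $\nabla\nabla\phi$ \cite{PS}. The quadratic terms involve only $G_4$, and none of its $\phi$-derivatives. We may therefore compute them in flat space with $G_4=G(X)$.

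Take $\phi=k_ix^i+\varphi(z^1,z^2)$, and let $q$ and $H$ be the gradient and $2\times2$ Hessian of $\varphi$. Vary by $\delta g_{ij}=h_{ij}(z)$, with trace $h$. Then
\be
\delta\sqrt{-g}=\tfrac12h,\quad\delta X=\tfrac12h_{ij}k^ik^j,\quad\delta R=-\partial^2h,\quad\delta\square\phi=\tfrac12q\cdot\partial h,
\ee
and $(\nabla_\mu\nabla_\nu\phi)^2$ is unchanged. Since $(\tr H)^2-\tr H^2=2\det H$,
\be
\delta L=\left(G_Xh+G_{XX}h_{ij}k^ik^j\right)\det H-G\,\partial^2h+G_X\tr H\ q\cdot\partial h .
\ee
Integrate the second term by parts, using $\partial G=-G_XHq$. The last two terms combine into $G_X(\tilde Hq)\cdot\partial h$, where $\tilde H=\tr H-H$. The matrix $\tilde H$ is divergence free, and $H\tilde H=\det H$. A second integration by parts turns this term into $-h\,(2G_X-q^2G_{XX})\det H$. Therefore
\be
E^{ij}=\left[(q^2G_{XX}-G_X)\,\eta^{ij}+G_{XX}k^ik^j\right]\det H .
\ee

Now ${\cal D}_1{\cal D}_2\det H=\partial_{n_1}\phi\,\partial_{n_2}\phi$, so (\ref{master}) is again an integral over the gradient polygon. Let $\gamma_{ij}$ be the induced metric on a timelike $F$, and define its stress tensor by $\delta S_M=\frac12\int_F\sqrt{-\gamma}\,S^{ij}\delta\gamma_{ij}$. The junction condition is
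\be\label{string}
S^{ij}=2\int_{P_F}d^2q\left[\left(G_{4X}-q^2G_{4XX}\right)\gamma^{ij}-G_{4XX}\,\bar\nabla^i\phi\,\bar\nabla^j\phi\right],
\ee
with $X=-\frac12(\bar\nabla\phi)^2-\frac12q^2$ under the integral.

This vanishes when $G_4$ is independent of $X$, as in Einstein and Brans-Dicke gravity. For $G_4=\frac12M^2+cX$, the intersection is a string of pure tension $-2c\,{\rm Area}(P_F)$. The metric is continuous, so this tension comes with no conical deficit. The analogous effect for the Gauss-Bonnet term is described in \cite{GW1}. Equation (\ref{string}) shows that a scalar field produces it already in four dimensions.

\section{Conclusions and speculations}

For any theory with second order field equations, formula (\ref{master}) gives the boundary terms and junction conditions on every cell of a network. The junction conditions are the limit of every thickening satisfying (\ref{thick}). Applied to Lovelock gravity, this answers the uniqueness question of \cite{Willison} for such thickenings. The corrugated wall shows that a general uniqueness theorem needs some restriction on the profile, even for a single flat galileon sheet.

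The results assume continuous fields with bounded gradients. They do not cover conical deficits, or isolated branes on which the field diverges. In gravity we have fixed all components of the metric on $\partial{\cal V}$. Fixing only the induced metric frees the angle at an outer corner, and calls for terms like those of \cite{Hayward,Cano}, which we have not derived. Perhaps both the deficits and these terms can be included by filling in the graph along gauge directions as well. We have also not addressed whether solutions exist for prescribed sources.

Two dimensional Horndeski theories describe spherical collapse in quasi-topological gravity \cite{Bueno}. Where their coefficient functions are smooth, (\ref{junction}) supplies a condition at the crossing point of two null shells. It would be interesting to know how this condition affects estimates of mass inflation.

\end{document}
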